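\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\sect}{\par\vspace{5mm}\refstepcounter{section}{\bf \thesection.}\ }
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bifurcation set and integral manifolds of the Kovalevskaya gyrostat
in Euclidean and pseudo-Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kovalevskaya problem is studied on the Euclidean and pseudo-Euclidean
pencils of Lie algebras, with arbitrary gyrostatic momentum and arbitrary
values of the Casimir functions. The bifurcation set is found, including the
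part that contains no critical values. Every regular integral manifold is
determined from the signs of one function on a real cubic curve. A nonempty
one consists of one, two or four tori, from which two or four points may be
missing in the pseudo-Euclidean case. Exactly eleven types occur.
\end{abstract}

M.P.\,Kharlamov \cite{Kh} found the bifurcation set of the Kovalevskaya top,
showed that its regular integral manifolds consist of one, two or four tori,
and described their bifurcations. The invariants of the Liouville foliation
were computed in \cite{BRF}. The analysis was later extended to the gyrostat
of Yehia \cite{Ye}, see \cite{Atlas}, and to Komarov's top \cite{Ko} on the
algebras $so(4)$ and $so(3,1)$, see \cite{Koz,Ki4,Ki31}. In all these problems
the integral manifolds are compact.

Borisov and Mamaev \cite{BM} considered the analogue of the top in
pseudo-Euclidean space. Kibkalo \cite{Ki20} showed that this system and its
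extension to a pencil of Lie algebras have both compact and noncompact
integral manifolds, and gave a compactness criterion for nonzero area
constant. He also announced a description of the critical set \cite{KiL} and
studied the first Appelrot class \cite{Ki23}. Here the Liouville theorem need
not apply, and an integral manifold may change its type without meeting a
critical point. As far as we know, the types of the regular integral manifolds
have not been determined even for zero gyrostatic momentum.

We solve this problem for the gyrostat on the whole pencil, treating both
signatures together. The critical values are found in Section~2. In Section~3
every integral manifold is made compact by adding at most four points. This
gives the rest of the bifurcation set and a compactness criterion without
restrictions on the parameters. Section~4 gives a formula for the number of
tori, and Section~5 shows on which tori the added points lie. The critical
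values and the numbers of tori in \cite{Kh} are a special case. We do not
classify the singular integral surfaces.

Two known ideas are used. The first is the passage to the Clebsch system. For
the top it is found in \cite{HH,AvM,Pe}, and for the gyrostat it is due to
Komarov and Tsiganov \cite{KT}; we verify the real form that we need. The
second is to regard Liouville tori as real components of an Abelian surface,
as Audin and Silhol \cite{AS} did for the classical top.

\sect Let $\sigma=\pm1$ and $\kappa,\lambda\in\bbR$. The equations of motion are
\begin{equation}\label{mot}
\begin{array}{c}
2\dot p=q(r-\lambda),\quad 2\dot q=-p(r-\lambda)-\nu_3,\quad \dot r=\sigma\nu_2,\\[1mm]
\dot\nu_1=r\nu_2-q\nu_3,\quad \dot\nu_2=p\nu_3-r\nu_1-\kappa(r+\lambda),\quad
\dot\nu_3=\sigma(q\nu_1-p\nu_2+2\kappa q).
\end{array}
\end{equation}
With $\eta_1=p^2-q^2+\nu_1+\kappa$ and $\eta_2=2pq+\nu_2$, they have the integrals
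\begin{equation}\label{int}
\begin{array}{l}
2(p^2+q^2)+\sigma r^2-2\nu_1=2h,\\[1mm]
2(p\nu_1+q\nu_2)+\sigma(r+\lambda)\nu_3=2l,\\[1mm]
\nu_1^2+\nu_2^2+\sigma\nu_3^2+\kappa[4(p^2+q^2)+\sigma(r+\lambda)^2]=a,\\[1mm]
\eta_1^2+\eta_2^2+2\sigma\lambda[(r-\lambda)(p^2+q^2+\kappa)+2p\nu_3]=k.
\end{array}
\end{equation}
The number $\lambda$ is the gyrostatic momentum. The values $\kappa>0$,
$\kappa=0$, $\kappa<0$ correspond to $so(4)$, $e(3)$, $so(3,1)$ if $\sigma=1$,
and to $so(2,2)$, $e(2,1)$, $so(3,1)$ if $\sigma=-1$. The problem of \cite{Kh}
has $\sigma=a=1$, $\kappa=\lambda=0$, and that of \cite{Ki20} has $\sigma=-1$,
$\lambda=0$.

Let $J\subset\bbR^6$ be the set \eqref{int}. The value
$c=(\kappa,\lambda,a,h,l,k)$ is \emph{critical} if the differentials of the four
integrals are dependent at some point of $J$, and \emph{regular} otherwise. The
\emph{bifurcation set} $\Sigma$ consists of the critical values and of the values
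near which the sets $J$ do not form a locally trivial family.

The answers will be expressed through
\begin{gather}
\alpha=\sigma h-\lambda^2/2,\qquad
\delta=a-k-2\kappa h+\kappa^2-3\sigma\kappa\lambda^2,\notag\\
R(x)=-\sigma x^4+2\alpha x^2+4\sigma lx+\sigma\delta,\qquad
\varphi(s)=s[(s-\alpha)^2+\delta]-2\sigma l^2,\notag\\
F(s,y)=(s-\alpha+\sigma\kappa)^2+2\lambda^2(s-2\sigma\kappa)-k+2\lambda y.\label{F}
\end{gather}
The cubic $\varphi$ is the Euler resolvent of $R$. Thus the two polynomials have
multiple roots simultaneously, and $\varphi$ has nonreal roots exactly when $R$
has two simple real roots and two nonreal ones. We regard $F$ as a function on
the curve
\[
E:\quad y^2=2\varphi(s),
\]
where it has four zeros, counted with multiplicity.

Let the roots of $\varphi$ be simple. The real part of $E$ has $d$ ovals, with
$d=1$ if $\varphi$ has one real root and $d=2$ if it has three,
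$e_1<e_2<e_3$. Since $\sigma\varphi(0)\leqslant0$, there are four cases. In each we
single out an oval $O$, and denote the other oval, if any, by $O'$:
\[
\begin{array}{lll}
\text{I.}&d=1,&O\text{ is the only oval};\\
\text{II.}&d=2,\ \sigma e_j\geqslant0\text{ for all }j,&O\text{ is the unbounded oval};\\
\text{III.}&d=2,\ \sigma=-1,\ e_1\leqslant0\leqslant e_2,&O\text{ is the bounded oval};\\
\text{IV.}&d=2,\ \sigma=1,\ e_2\leqslant0\leqslant e_3,&O\text{ is the unbounded oval}.
\end{array}
\]
For $\sigma=-1$ the oval $O$ is the one containing the points $P_\pm=(0,\pm2l)$.

\sect Put
\[
x=p+iq,\quad \rho=p^2+q^2,\quad \mu=q^2-p^2,\quad w=r-\lambda,\quad W=r+\lambda,
\]
\[
Z=pw+\nu_3,\qquad G=\mu w+2pZ,\qquad L=l+\sigma\alpha p.
\]
The system \eqref{int} is equivalent to
\begin{gather}
\eta_1=2p^2+\kappa-\sigma\alpha+\sigma wW/2,\qquad q\eta_2=L+p\mu-\sigma WZ/2,\label{eta}\\
\delta=\sigma(Z^2+q^2w^2)+\rho^2-2\sigma\alpha\rho-4lp+4\kappa q^2,\label{del}\\
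k=\eta_1^2+\eta_2^2+2\sigma\lambda(G+\kappa w).\label{k}
\end{gather}
On the space $V=\bbR^3$ with the form $\ip XX=X_0X_2-X_1^2$ consider the
self-adjoint operator
\begin{equation}\label{A}
A=\begin{pmatrix}\alpha&0&-\sigma\\-\sigma l&0&0\\ \sigma\delta&2\sigma l&\alpha\end{pmatrix},
\qquad
2\ip{AX}X=-\sigma X_2^2+2\alpha X_0X_2+4\sigma lX_0X_1+\sigma\delta X_0^2 .
\end{equation}
Then $\det(s-A)=\varphi(s)$, and the adjugate matrix is
$\adj(s-A)=s^2+s(A-\tr A)+\adj A$. Define
\[
N=(1,p,\rho),\qquad M=(W,\ pW-Z,\ \rho W-2pZ-2q^2w),
\]
and, for $q\ne0$, $n=N/q$, $m=M/q$. We compare $F$ with the function
\[
F_{m,n}(s,y)=\tfrac12\ip{(s-A)m}m+y\ip mn+\ip{\adj(s-A)n}n .
\]
We have
\[
\ip NN=q^2,\qquad \ip MN=2\lambda q^2,\qquad \ip MM=4\lambda^2q^2-Z^2-q^2w^2 .
\]
So the coefficients of $s^2$ and of $y$ in $F$ and $F_{m,n}$ agree, and
$(p,q,w,Z)$ are global coordinates on the set $\ip nn=1$, $\ip mn=2\lambda$.
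Equality of the coefficients of $s$ is the equation \eqref{del}. The constant
term of $F_{m,n}$ is $Q/q^2$, where
$Q=-2lp\rho-L^2-\delta p^2-\frac12\ip{AM}M$. Substituting \eqref{del} and
$l=L-\sigma\alpha p$, we find
\begin{align*}
Q&=-L^2-L(2p\mu-\sigma WZ)+\alpha q^2(wW+4\sigma p^2)-\kappa q^2(4p^2+\sigma W^2)+Q_0,\\
Q_0&=\sigma M_2^2/4-(p^2+\sigma W^2/4)[\sigma(Z^2+q^2w^2)+\rho^2]\\
&=-(p\mu-\sigma WZ/2)^2-q^2(2p^2+\sigma wW/2)^2-2\sigma\lambda q^2G .
\end{align*}
By \eqref{eta},
\[
Q/q^2=(\alpha-\sigma\kappa)^2-4\sigma\kappa\lambda^2-\eta_1^2-\eta_2^2-2\sigma\lambda(G+\kappa w),
\]
so equality of the constant terms is \eqref{k}. For $q\neq0$ the equations
\eqref{eta} just define $\nu_1,\nu_2$. Hence $J\cap\{q\ne0\}$ is identified with
the intersection of four quadrics
\[
\cC=\{(m,n)\in V\times V:\ F_{m,n}=F\},
\]
and the critical points of the two systems of equations correspond.

Define the vector product by $\ip{X\times X'}{X''}=-\frac12\det(X,X',X'')$. On
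$\cC$ the equations \eqref{mot} become the Clebsch equations
\begin{equation}\label{cl}
\dot n=\tfrac12\,n\times m,\qquad \dot m=n\times An .
\end{equation}
Indeed, the first follows from $2\dot p=qw$, $2\dot q=-Z$. Conservation of
$\ip mn$ and of $\frac12\ip mm+\ip{An}n$ shows that $\dot m-n\times An$ is
orthogonal to $m$ and $n$. Its zeroth component vanishes, because \eqref{eta}
gives $\sigma q\nu_2+WZ/2=\sigma l+\alpha p-\sigma p\rho$. Since
$(n\times m)_0=Z/q^2$, the second equation holds for $Z\neq0$, and everywhere
by continuity in the phase space.

We record the normal form of $A$ when the roots of $\varphi$ are simple. In
case~I the space $V$ is the orthogonal sum of a negative line and a plane. This
plane can be identified with $\bbC$ so that
$\ip\zeta\zeta=\mathop{\rm Re}\zeta^2$ and $A$ multiplies by a nonreal root $e'$.
For $d=2$ take an orthogonal eigenbasis with squares $\varepsilon_j=\pm1$, and
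mark components in it by a hat. Exactly one sign, $\varepsilon_\gamma$, is
positive. For $X=(0,0,1)$ we have $\ip{\adj(s-A)X}X=-\sigma s/2$, whence
$\varepsilon_j\varphi'(e_j)\hat X_j^2=-\sigma e_j/2$. It follows that
\begin{equation}\label{gam}
\gamma=2,\ 3,\ 1\quad\text{in cases II, III, IV respectively.}
\end{equation}

Now we find the critical points. Regard $\alpha,l,\delta$ as functions on
$\bbR^6$. Then \eqref{eta} and \eqref{del} give the identities
\begin{equation}\label{q0}
R(p)=Z^2+O(q^2),\qquad R'(p)=2WZ+O(q).
\end{equation}
At a point with $q=Z=0$, $p=p_0$, the function $R(p_0)$ therefore vanishes to
the second order. It is a nontrivial affine combination of the integrals, so the
point is critical. By \eqref{eta}--\eqref{k}, such points exist in $J$ exactly
when, for some real $p$,
\begin{equation}\label{c1}
\begin{array}{c}
R(p)=R'(p)=0,\\[1mm]
k\geqslant\min\limits_{w\in\bbR}\left\{[2p^2+\kappa-\sigma\alpha+\sigma w(w+2\lambda)/2]^2
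+2\sigma\lambda(\kappa-p^2)w\right\}.
\end{array}
\end{equation}
A point with $q=0$, $Z\ne0$ is carried into $\cC$ by the flow, and the flow
preserves the critical set. So it remains to examine $\cC$.

A linear relation with multipliers $u_0,u_1,u_2,u_3$ among the differentials of
the coefficients of $1,s,s^2,y$ in $F_{m,n}$ reads
\[
(u_1-u_0A)m+u_3n=0,\qquad u_3m+2[u_2+u_1(A-\tr A)+u_0\adj A]n=0 .
\]
A nontrivial relation with $u_0=0$ exists exactly when $n$ is an eigenvector
of $A$ and $m=2\lambda n$. Otherwise write the multipliers as $1,s,s^2+u,y$.
Applying $s-A$ to the second equation, we get
\[
(2\varphi(s)-y^2)n+2u(s-A)n=0 .
\]
If $u\ne0$, then $n$ is an eigenvector, and $m$ is again parallel to $n$. This is
clear if $y\ne0$ or $m=0$. If $y=0$ and $m\ne0$, both vectors lie in
$\ker(s-A)$, and their independence would give $\adj(s-A)=0$ and $u=0$. Finally,
if $u=0$, then $(s,y)\in E$.

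In the last case let $y\ne0$. Both equations reduce to $(s-A)m+yn=0$. Since on $E$
\begin{equation}\label{sq}
F_{m,n}=\tfrac12\ip{(s-A)^{-1}\ell}\ell,\qquad \ell=(s-A)m+yn,
\end{equation}
we obtain the condition
\begin{equation}\label{c2}
\begin{array}{c}
F\text{ has a multiple zero at a real point }(s,y)\in E,\ y\ne0,\\[1mm]
\ip{\adj(s-A)n}n=-\lambda y\ \text{ for some $n$ with }\ip nn=1 .
\end{array}
\end{equation}
Its second line expresses $\ip mn=2\lambda$. Conversely, given \eqref{c2}, put
$m=-y(s-A)^{-1}n$. Then $F_{m,n}-F$ is a polynomial in $s$ of degree at most one
with a double zero, so $(m,n)\in\cC$. The two remaining possibilities are that
$F=F_{m,n}$ for a pair which satisfies, with a real root $e$ of $\varphi$,
\begin{equation}\label{c3}
Am=em,\quad\adj(e-A)n=0\qquad\text{or}\qquad An=en,\quad m=2\lambda n .
\end{equation}

We have proved that \emph{$c$ is critical if and only if \eqref{c1}, \eqref{c2} or
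\eqref{c3} holds.}

When the roots of $\varphi$ are simple, the normal form eliminates $m$ and $n$.
For $d=2$ let $i,j$ be the two indices other than $\gamma$, so that
$\hat n_\gamma^2=1+\hat n_i^2+\hat n_j^2$. The second line of \eqref{c2} then says
that $-\lambda y-(s-e_i)(s-e_j)$ is a combination of
$(e_\gamma-e_i)(s-e_j)$ and $(e_\gamma-e_j)(s-e_i)$ with nonnegative
coefficients. The two alternatives in \eqref{c3} become
\begin{gather*}
\lambda=0,\quad F=(s-e_j)(s-s_*),\quad\text{where } e_i<e_\gamma\ \text{ or }\ s_*\geqslant e_i;\\
F=(s-e_i)(s-e_j)+2\lambda^2(s-e_\gamma)+2\lambda y .
\end{gather*}
In the first of them $s_*=e_i+\hat m_j^2/2+(e_i-e_\gamma)\hat n_i^2$. In case~I we
use that $\mathop{\rm Re}(u\zeta^2)$ with nonreal $u$ takes all values on the
hyperbola $\mathop{\rm Re}\zeta^2=1$. It follows that $c$ is then critical
exactly when $F$ has a real multiple zero.

\sect Consider the points of $J$ with $q=0$, $Z\ne0$. By \eqref{q0} they lie over
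the curve $Z^2=R(p)$, and $W=R'(p)/(2Z)$. Put
\[
s=W^2/2+2\sigma p^2,\quad U=s-\alpha-\sigma p^2,\quad Y=Z-pW,\quad y=2\sigma pY-WU .
\]
The equations \eqref{eta}, \eqref{del} take the form
\[
\sigma\eta_1=s-\alpha+\sigma\kappa-\lambda W,\qquad l=\sigma(pU+WY/2),\qquad
(s-\alpha)^2+\delta=U^2+\sigma Y^2,
\]
and $M=(W,-Y,-p^2W-2pY)$. Hence
\[
2\varphi(s)=(W^2+4\sigma p^2)(U^2+\sigma Y^2)-\sigma(2pU+WY)^2=y^2,
\]
so $\pi(p,Z)=(s,y)$ is a point of $E$. Substitution in \eqref{A} and \eqref{k} gives
\begin{equation}\label{pi}
(s-A)M+yN=0,\qquad \eta_2^2=-F(s,y).
\end{equation}
The first equality determines $(s,y)$, since $M$ and $N$ are independent. By the
second, $J$ has two points, one point or no points over $(p,Z)$ according as
$F(\pi(p,Z))$ is negative, zero or positive.

Next we move the point $x=\infty$. An element $g=(g_{ij})$ of $SL(2,\bbR)$ acts on
$x$ by a linear fractional map and on $V$ by a Lorentz transformation, with
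\[
N(gx)=gN(x)/\chi,\qquad \mathop{\rm Im}gx=q/\chi,\qquad \chi=|g_{21}x+g_{22}|^2 .
\]
Fix a real $p_0$ with $R(p_0)\ne0$. Up to sign there is a unique $g$ such that
$gp_0=\infty$ and $gAg^{-1}-s_0$ has the form \eqref{A} for some number $s_0$ and
some parameters $\tilde\sigma,\tilde\alpha,\tilde l,\tilde\delta$. Indeed, a
dilation of $x$ normalizes the coefficient of $X_2^2$, a translation removes
$X_1X_2$, and $s_0$ removes $X_1^2$. Here $\tilde\sigma=-\mathop{\rm sgn}R(p_0)$.
The function $F(s+s_0,y)$ has the form \eqref{F} with the same $\lambda$ and
unique $\tilde\kappa,\tilde k$. We get a second set $\tilde J$ of the form
\eqref{int}, whose parameters depend smoothly on $c$. The map
$(m,n)\mapsto(gm,gn)$ identifies $\cC$ with $\tilde\cC$ and preserves \eqref{cl}.

This map extends across $q=0$. The formulas $\tilde x=gx$, $\tilde M=gM/\chi$ show
that $\tilde p,\tilde q,\tilde r,\tilde\nu_3$ are smooth functions of the old
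variables for $x\ne p_0$. So are $\tilde\nu_1$, found from the energy integral,
and $\tilde\nu_2=\tilde\sigma\,d\tilde r/dt$. Regarding $g$ as a function of the
integrals, we have a smooth map on an open subset of $\bbR^6$, in which the
points with $q\neq0$ are dense. By continuity it takes $J\cap\{x\ne p_0\}$ into
$\tilde J\cap\{\tilde x\ne g\infty\}$ and commutes with the flows. The same
construction for $g^{-1}$ gives its inverse. Glue $J$ and $\tilde J$ by this map
and denote the result by $\bar J$. The function $x$ maps $\bar J$ to the Riemann
sphere, and the triple $(q,M,N)$ is defined on all of $\bar J$ up to a positive factor.

The space $\bar J$ is compact, and the family of these spaces is proper over the
parameters. It is enough to bound the variables in one chart when $x$ and $c$
are bounded. Equation \eqref{del} bounds $Z$. By \eqref{eta} and \eqref{k},
$k\geqslant w^4/4-O(1+|w|^3)$. This bounds $w$, and then $\eta_1$, $\eta_2$, $\nu_3$.

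The points of $\bar J\setminus J$ lie over $\tilde x=g\infty$, where $\tilde R$ has
the sign of $-\sigma$. For $\sigma=1$ there are none. For $\sigma=-1$ there are two
opposite values $\tilde Z\ne0$. In the original basis of $V$, the vector $N$ is
then proportional to $(0,0,1)$, and $M_0=0$, $M_1\ne0$. The middle component of
the first equality \eqref{pi} gives $s=0$. Thus the two values of $\tilde Z$
correspond to $P_+$ and $P_-$. Each contributes two points, one point or none
according to the sign of
\begin{equation}\label{FP}
F(P_\pm)=(h-\kappa+\lambda^2/2)^2+4\kappa\lambda^2\pm4\lambda l-k .
\end{equation}
The flow carries every added point into $J$ at once, so no added point is isolated.

If $c$ is regular, then $\tilde J$ has no critical points either. Indeed,
$\tilde\cC$ has none, and a point with $\tilde q=\tilde Z=0$ would lie in $J$ and
have $q=Z=0$. By Ehresmann's theorem the surfaces $\bar J$ form a locally trivial
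family near $c$. If $F(P_\pm)\neq0$, the added points form disjoint smooth
sections, so the family of the surfaces $J$ is locally trivial too. If one of
the numbers \eqref{FP} vanishes, a variation of $k$ alone changes the number of
added points, and with it the Euler characteristic of $J$. We arrive at the
following result.

\emph{For $\sigma=1$ the set $\Sigma$ consists of the critical values. For
$\sigma=-1$ it consists of the critical values and the two hypersurfaces}
\begin{equation}\label{inf}
k=(h-\kappa+\lambda^2/2)^2+4\kappa\lambda^2\pm4\lambda l .
\end{equation}
\emph{In the latter case $J$, whether regular or not, is compact if and only if}
\[
k<(h-\kappa+\lambda^2/2)^2+4\kappa\lambda^2-4|\lambda l| .
\]
\emph{The flow is complete on $\bar J$. Hence at most four trajectories of $J$
reach infinity in finite time, in each direction of time.}

Note also that $\bar J=\tilde J$ if $R(p_0)<0$. So whenever $R$ takes a negative
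value, a pseudo-Euclidean level with its flow is a Euclidean level of the
pencil with at most four points deleted.

\sect Suppose now that $\varphi$ has simple roots, that $F$ has simple zeros on
$E$, and that $F(P_\pm)\ne0$ if $\sigma=-1$. We call such values $c$
\emph{simple}. They lie outside $\Sigma$. They are dense for any fixed $\kappa$
and $\lambda$, since $\delta$, $l$ and the constant term of $F$ can be varied
independently. Thus for any $c\notin\Sigma$ the surface $J$ is diffeomorphic to
that of a nearby simple value. The conditions in the results below are locally
constant on the set of simple values. We may therefore assume in the proofs that
all six parameters are generic.

We use the algebraic integrability of the Clebsch system (Haine \cite{Ha}; see
\cite[Theorem~1]{FMS} for this form). For generic parameters the complex surface
$\cC$ is the complement of a curve in an Abelian surface $\cA$, and the two
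commuting Hamiltonian fields extend to independent translation invariant fields
on $\cA$. These fields are homogeneous quadratic in $(m,n)$, and one of them is
\eqref{cl}. We also use two standard facts. A rational map from a smooth variety
to an Abelian variety is regular \cite[Theorem~3.1]{Mi}. The group of real points
of a real Abelian surface is $T^2\times(\mathbb Z/2)^j$ with $j\leqslant2$ \cite[\S1]{GH}.

By the first fact, complex conjugation extends to $\cA$, and the inclusion of
$\cC$ extends to a map $\bar J\to\cA(\bbR)$ commuting with the flows. Any two
points of $\bar J$ are carried into $\cC$ by the flow in a common small time, so
this map is an injective local diffeomorphism. Its image is compact and dense.
Hence $\bar J=\cA(\bbR)$ is a union of $\cN$ tori with linear flow, where
$\cN\in\{0,1,2,4\}$.

Let $\tau_j$ be the rotation through the angle $\pi$ about the $j$th eigenvector
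of $A$, applied to both $m$ and $n$. It preserves the two fields, so it is a
translation of $\cA$. The maps $\iota(m,n)=(-m,-n)$ and $\iota_j=\iota\tau_j$
reverse the fields, so they have the form $u\mapsto u_0-u$. The structure of
$\cA(\bbR)$ gives the following alternative.

$(*)$ A real map $u\mapsto u_0-u$ either preserves every torus and has four fixed
points on each, or preserves no torus.

Denote by $\Gamma$ the set $q=0$ in $\bar J$, and by $B$ the real curve
$Z^2=R(p)$, completed at infinity. We claim that $B$ is empty in case~IV, and
that otherwise $\pi$ maps $B$ onto $O$ as a covering of degree $2d$. Over $\bbC$
the map $\pi$ is a nonconstant map between curves of genus one, so it is
unramified. The preimage of the point at infinity of $E$ consists of the roots of
$R$, which proves the claim in case~I. For $d=2$ and $(s,y)=\pi(p,Z)$, the relation
\eqref{pi} gives $\ip{\adj(s-A)N}N=0$. Hence
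$\ip{\adj(u-A)N}N=\frac12R(p)(u-s)$ for all $u$, and
\begin{equation}\label{null}
\varepsilon_j\varphi'(e_j)\hat N_j^2=\tfrac12R(p)(e_j-s),\qquad j=1,2,3 .
\end{equation}
By \eqref{gam}, the inequality $R(p)>0$ is impossible in case~IV and forces
$(s,y)\in O$ in cases II and III. Conversely, in these two cases \eqref{null}
gives four real null lines for each $(s,y)\in O$ with $y\ne0$. They are permuted
transitively by the $\tau_j$. This proves the claim.

Next we find when $\bar J$ must be empty. For $d=2$ put $\theta_j=y/(s-e_j)$.
By \eqref{sq},
\begin{equation}\label{fj}
q^2F=f_1+f_2+f_3,\qquad f_j=\tfrac12\varepsilon_j(s-e_j)(\hat M_j+\theta_j\hat N_j)^2 ,
\end{equation}
where the $f_j$ are polynomials in $s,y$ on $E$. Their nonstrict signs are
\begin{equation}\label{signs}
\begin{array}{lcc}
&\text{on }O&\text{on }O'\\
\text{cases II, III:}&(-,+,-)&(-,-,+)\\
\text{case IV:}&(+,-,-)&(+,+,+).
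\end{array}
\end{equation}
Each of $\theta_1,\theta_2$ has degree two and one simple pole on each oval, so it
maps each oval homeomorphically onto $\bbR\cup\infty$. Consequently, for a point
of $\cC$, the term that is nonnegative on $O$ vanishes at a finite point of $O$.
(In cases II and IV the point is finite because $\hat n_\gamma\ne0$.) There
$F\leqslant0$.

In case~I the formula \eqref{sq} gives $F\leqslant\mathop{\rm Re}\zeta^2$ on $O$, where
$\zeta=[(s-e')m'+yn']/\sqrt{2(s-e')}$ and $m',n'\in\bbC$ are the components of $m,n$
in the plane. At the two ends of $O$ we have $\zeta\sim\pm sn'$, and
$\mathop{\rm Re}n'\ne0$. So $\mathop{\rm Re}\zeta$ vanishes somewhere, and there
$F\leqslant0$.

Thus $\bar J$ is empty if $F>0$ on $O$. In case~IV it is also empty unless $F>0$
on $O'$.

Let $b$ be the number of connected components of the set $F<0$ on $O$. Suppose that
$F$ changes sign on $O$, in one of the cases I--III. By \eqref{pi}, $\Gamma$ consists
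of $2db$ circles, one over each lift to $B$ of an arc $F\leqslant0$. The map
$\iota$ changes the signs of $q$ and $\eta_2$ and keeps $p,r,\nu_1,\nu_3$. It has two
fixed points on each circle and no others. By $(*)$ we get $\cN=bd$, and each
torus contains exactly two circles of $\Gamma$.

There remain case~III with $F<0$ on $O$, and case~IV with $F>0$ on $O'$. In both,
$\varepsilon_3=-\varepsilon_1$, and $\varepsilon_1F>0$ on the bounded oval. We count the
real fixed points of $\iota_2$. Note first that no real $\iota_j$ has a fixed
point on $\Gamma$. If the eigenvector has positive square, $\iota_j$ moves every null
line. If it has negative square, $\tau_j$ exchanges the sides $q>0$ and $q<0$ and
preserves the flow. So $\tau_j$ and $\iota_j$ change the sign of $Z=-2\dot q$ on $\Gamma$.

The fixed points of $\iota_2$ are therefore the points of $\cC$ with
$\hat m_2=\hat n_2=0$. Let $E'\to E$ be the unramified double covering
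$v^2=2(s-e_2)$, and let a star denote the substitution $v\mapsto-v$. By \eqref{fj}
the equation $F_{m,n}=F$ becomes
\begin{equation}\label{norm}
\psi\psi^*=\frac{2\varepsilon_1F}{s-e_1},\qquad
\psi=\hat m_1+\hat n_1\theta_1+\hat m_3\,\theta_1/v+\hat n_3v .
\end{equation}
Let $D_0$ be the preimage of the divisor $(e_1,0)+\infty$. By the Riemann--Roch
theorem, $1,\theta_1,\theta_1/v,v$ form a basis of the functions on $E'$ with poles
bounded by $D_0$. A solution of \eqref{norm} has divisor $D-D_0$, where $D$ contains
one of the two preimages of each zero of $F$. For any such $D$ the sum of $D-D_0$
in the group $E'$ lies in the kernel of $E'\to E$. This kernel has order two,
and the sum changes when one preimage is replaced by the other. If $D$ is
invariant under conjugation and $D-D_0$ is principal, we get a real $\psi$
satisfying \eqref{norm} up to a real factor. The factor is positive, because $v$
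is imaginary on the bounded oval and so $\psi\psi^*\geqslant0$ there. Each such $D$
thus gives exactly two real solutions.

The real zeros of $F$ lie on the unbounded oval and have real preimages. If there
are four of them, all 16 divisors $D$ are invariant and half of them qualify, so
there are 16 fixed points. If there are two, the same count gives 8. If there are
none, there are at most 8. In case~IV with $b\geqslant1$ this gives $\cN=2b$ by $(*)$.

In case~III with $F<0$ on $O$, the map $\iota$ has no fixed points and so preserves
no torus. The curve $B$ consists of the two circles $Z>0$ and $Z<0$. Over each of
them $\Gamma$ has two circles, exchanged by $\iota$ and lying on different tori. A linear
flow is recurrent, so a torus meeting $\Gamma$ contains crossings with both signs of
$\dot q$. Hence exactly two tori meet $\Gamma$, and each has one point over every
point of $B$. If $\cN=4$, the other two tori are exchanged by $\iota$, so one lies in
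$q>0$ and one in $q<0$. The map $\iota_2$ preserves these regions, hence these
tori, and has 16 fixed points by $(*)$. So $\cN=4$ if $F$ has four real zeros, and
$\cN=2$ otherwise.

Collecting the cases, we obtain the number of tori. \emph{For a simple value $c$,}
\begin{equation}\label{N}
\cN=bd,
\end{equation}
\emph{with two exceptions. In case}~IV, \emph{$\cN=0$ unless $F>0$ on $O'$. In
case}~III, \emph{$\cN=4$ if $F<0$ on $O$ and $F$ has four zeros on $O'$.}

For the classical top $F=(s-h)^2-k$, and $F(e_1,0)=2l^2/e_1-1<0$ in case~IV, so
this case gives no tori. In cases I and II, $b$ is the number of real values
$h\pm\sqrt k$ that exceed all real roots of $\varphi$. Then \eqref{N} gives the
numbers $1,2,4$ of \cite{Kh}.

\sect For $\sigma=1$ we have $J=\bar J$, and the description is complete. Let
$\sigma=-1$. We must decide on which tori the added points lie. If $F<0$ on all of
$O$, we have just seen that two tori carry two points each. So let $F$ change sign
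on $O$. The two points over $P_+$, if they exist, lie on one circle $C_+$ of
$\Gamma$, and those over $P_-$ lie on a circle $C_-$ with the opposite sign of $Z$.
The only question is whether $C_+$ and $C_-$ lie on the same torus when both exist.

We first find a rotation $\tau$ about an eigenvector of negative square that
preserves every torus. In case~I the real rotation is the product of the two
complex conjugate ones. It is a translation by an element $u+\bar u$. The image of
the connected group $\cA$ under $u\mapsto u+\bar u$ is connected, so this
translation preserves every torus.

In cases II and III we show that the two circles of $\Gamma$ on a torus lie over
the same arc of $O$. This needs proof only for $b=2$. Choose $P,P'\in O$ separating
the two arcs, with $F>0$ and $y\ne0$ at both points. The function
$\hat M_2+\theta_2(P)\hat N_2$ has no zeros on $\bar J$. Indeed, at a zero
\eqref{fj} and \eqref{signs} would give $q=0$ and $(s-A)M+yN=0$ for $(s,y)=P$,
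which contradicts \eqref{pi}. So the product
\[
(\hat M_2+\theta_2(P)\hat N_2)(\hat M_2+\theta_2(P')\hat N_2)
\]
has constant sign on each torus. At a point of $\Gamma$ over a general $P''\in O$ it equals
\[
\hat N_2^2\,(\theta_2(P)-\theta_2(P''))(\theta_2(P')-\theta_2(P'')).
\]
This has opposite signs over the two arcs, which proves the assertion.

The four circles over an arc are permuted transitively by the $\tau_j$. Hence some
$\tau_j$ preserves one torus, and then all of them. By $(*)$, $\iota_j$ has a fixed
point. It lies in $\cC$, and $f_j\equiv0$ there. Now use \eqref{signs}. The value
$j=2$ would give $F\leqslant0$ on $O$ and is excluded. The value $j=3$ gives
$F\leqslant0$ on $O'$, and so $F<0$ on $O'$ because the zeros are simple. This is
impossible in case~III. In case~II the value $j=1$ gives $F\geqslant0$ at a zero of
$f_2$ on $O'$. Thus $\tau=\tau_3$ in case~II with $F<0$ on $O'$, and $\tau=\tau_1$
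otherwise. By \eqref{gam} the eigenvector has negative square.

Let $e$ be the eigenvalue belonging to $\tau$. Since $\tau$ changes the sign of $Z$,
it exchanges the two circles on each torus. So $C_+$ and $C_-$ lie on one torus
exactly when $\tau C_+=C_-$. On the circle $p\in\bbR\cup\infty$ the map $\tau$ is an
involution reversing orientation. Its two fixed points are the null lines
orthogonal to the eigenvector, that is, the solutions of $s(p)=e$.

Suppose that $\tau C_+=C_-$. The projection of $C_+$ to the $p$-circle contains
$\infty$ and $\tau\infty$, and hence an arc joining them. This arc is
$\tau$-invariant and passes through a fixed point, so it also lies in the projection
of $C_-$. Therefore all points of $E$ with real $s$ between $e$ and $0$ belong to $O$,
and $F\leqslant0$ at them. Conversely, assume this property. The path from $P_+$ to
$(e,0)$ then lifts to a path in $C_+$ ending over a fixed point $p_*$. The symmetric
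path lifts to $C_-$ and ends over the same $p_*$ with the opposite $Z$. Hence
$\tau C_+=C_-$. With the value of $e$ found above, the property means in all three
cases that $F<0$ at every real point of $E$ with $s\leqslant0$.

Write $T$ for a torus, $T_j$ for a torus with $j$ points deleted, and $+$ for
disjoint union. We have proved the following.

\emph{Let $\sigma=-1$, let $c$ be simple, and let $\cN$ be the number found in
Section~4. Then $J$ is diffeomorphic to}
\[
\begin{array}{ll}
\cN T,&\text{if } F(P_+)>0\text{ and }F(P_-)>0;\\[1mm]
T_2+(\cN-1)T,&\text{if } F(P_+)F(P_-)<0;\\[1mm]
T_4+(\cN-1)T,&\text{if $F<0$ on $E(\bbR)\cap\{s\leqslant0\}$ and $F$ changes sign on $O$};\\[1mm]
2T_2+(\cN-2)T&\text{in the remaining cases.}
\end{array}
\]

With $\cN=1,2,4$ this list contains eleven nonempty surfaces, and all of them occur.
To see this, note that for $\sigma=-1$ any monic cubic with $\varphi(0)\geqslant0$, together
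with any function $s^2+u_1s+u_0+2\lambda y$, comes from some $c$. After a shift of
$s$, we may therefore choose $E$ and $F$ freely and place $P_\pm$ at any pair of real
points $(s,\pm y)$. Take $F=(s-s_1)(s-s_2)+2\lambda y$ with $s_1<s_2$ and small
$\lambda\ne0$, and move $P_\pm$ along an oval:
\[
\begin{array}{lll}
\text{real roots of }\varphi&\text{oval}&\text{types of }J\\ \hline
s_1<e<s_2\ \ (d=1)&\text{unbounded}&T_4,\quad T_2,\quad T\\
s_1<e_1,\ e_3<s_2&\text{unbounded}&T_4+T,\quad T_2+T,\quad 2T\\
s_1<e_1,\ e_3<s_2&\text{bounded}&2T_2\\
e_3<s_1&\text{unbounded}&2T_2+2T,\quad T_2+3T,\quad 4T .
\end{array}
\]
For the last type take $F=(s-e_1)(s-s_2)+2\lambda y-\epsilon$ with $e_1<s_2<e_2$ and
$0<\epsilon\ll\lambda^2\ll1$. This function has four zeros on the bounded oval and is
negative at $(e_1,0)$. Placing $P_\pm$ near this point gives $T_4+3T$.

For $\lambda=0$ we have $F(P_+)=F(P_-)$. Moreover, $\cN=4$ then forces $F>0$ at the
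leftmost point of $O$, which excludes $T_4+3T$. The same examples show that the
pseudo-Euclidean top on the pencil has exactly seven nonempty types outside $\Sigma$:
\[
T,\quad 2T,\quad 4T,\quad T_4,\quad T_4+T,\quad 2T_2,\quad 2T_2+2T .
\]

Finally, consider a regular value on one of the hypersurfaces \eqref{inf}. As $k$
decreases through it, $\bar J$ keeps its type, while by \eqref{pi} two of the deleted
points merge and disappear. For $\lambda l\ne0$ the bifurcation is
$T_2\to T_1\to T$ or $T_4\to T_3\to T_2$. For $\lambda l=0$ the two pairs disappear
together, and it is $T_4\to T_2\to T$ or $2T_2\to2T_1\to2T$. The other components
do not change.

\end{document}
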